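\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\divis}{div}
\DeclareMathOperator{\val}{val}

\title{Polar curves of minimal surface singularities: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R.~Bondil described the generic polar curve of a minimal surface singularity as a union of $A_n$-curves, whose types and contacts are read from the tangent cone and from a limit tree. We give a short proof of this theorem. It consists in expanding one coordinate of the projection in powers of the other along each exceptional curve: the polar branches are found at the critical points of the first non-constant coefficient. Spivakovsky's theorem on these polar curves, on which the earlier proofs rest, is proved along the way.
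\end{abstract}

\maketitle

\section*{Introduction}

The polar curve of a generic projection of a normal surface germ $(S,0)$ onto $\C^2$ gives, up to equisingularity, an analytic invariant of the germ (L\^e and Teissier \cite{LT}, \cite{Te}). In general it is not determined by the resolution graph. It is so determined when $(S,0)$ is {\em minimal}, that is, rational with reduced fundamental cycle.

For these singularities, M.~Spivakovsky \cite[III, Thm.~5.4]{Sp} located the strict transform of the polar curve on the minimal resolution, and R.~Bondil \cite{B1} deduced the type of the discriminant. The main theorem of \cite{B2} (Thm.~10.1 in the arXiv version) gives the answer in closed form. The polar curve consists of smooth branches coming from the tangent cone, and of one $A_n$-curve for each edge of a {\em limit tree} in the sense of de Jong and van Straten \cite{JS}. The lengths and overlaps attached to the tree are the numbers $n$ and the contacts.

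The proof in \cite{B2} is an induction on blow-ups. Besides Spivakovsky's theorem, it uses Giraud's formula for the $\delta$-invariant, Snoussi's theorem on base points, the deformation onto the tangent cone, and the behaviour of discriminants under blow-up. The link between limit trees and discriminants was treated combinatorially by Ak\'ek\'e \cite{Ak}, starting from Bondil's description. Belotto da Silva, Fantini and Pichon \cite{BFP2} later determined the polar curves and discriminants of all Lipschitz normally embedded normal surface germs. That minimal singularities belong to this class is the theorem of \cite{NPP}, whose proof uses the results of Spivakovsky and Bondil.

Our purpose is to prove Bondil's theorem (thm.~\ref{main} below) without any of these results. Apart from the shape of the minimal resolution, we need only Bertini's theorem on $\p^1$ and the fact that numerically trivial divisors on the resolution are principal.

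Let $(x,y)$ be the projection, and expand $y$ in powers of $x$ along an exceptional curve of height $s$. The coefficients of $x,\dots,x^{s-1}$ are constants. The coefficient of $x^s$ is a general rational function with simple poles on the neighbouring curves of height $s-1$. Its critical points give the polar branches. The same coefficients are the coordinates of the infinitely near points of these branches, so they also give the contacts.

Several ingredients have a known origin. Heights and central arcs come from \cite{Sp}. The extended graph comes from \cite{JS}, and the functions of lemma~\ref{test} are modelled on the functions $z_{pq}$ of that paper. The expansion is a coordinate form of Tyurina's resolution by point blow-ups \cite{Ty}. Finding polar branches as critical points of a function of one variable is the method of Kuo and Lu \cite{KL} for plane curves. The order of $dx\wedge dy$ along exceptional curves is a basic tool in the study of inner rates \cite{BFP1}, \cite{Ch}, and it is known that here these rates are the heights \cite{NPP}, \cite{BFP2}. (Inner rates are also the subject of the recent preprint \cite{NN}, with which we have not compared our argument.) What we offer is the direct route from lemmas~\ref{expansion} and~\ref{test} to the whole theorem.

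\medskip
\noindent{\bf Organisation of the paper.}
Sections~\ref{s-polar} and~\ref{s-minimal} fix the definitions, and section~\ref{s-exp} contains the two lemmas. From them we obtain the strict transform of the polar curve in section~\ref{s-spiv}, the types and contacts in section~\ref{s-branches}, and the part due to the tangent cone in section~\ref{s-cone}. Limit trees are recalled in section~\ref{s-trees}, and the main theorem is stated and proved in section~\ref{s-main}. Section~\ref{s-discri} treats the discriminant.

\section{Polar curves, discriminants and contact}
\label{s-polar}

Let $(S,0)\subset(\C^N,0)$ be a normal surface singularity, with maximal ideal $\m$. Let $x,y$ be linear forms such that $(x,y):(S,0)\to(\C^2,0)$ is finite. The {\em polar curve} $P$ of this projection is the closure of the zero set of $dx\wedge dy$ on $S\setminus\{0\}$. Its image in $\C^2$ is the {\em discriminant}. Over an open dense set of projections these curves form equisingular families \cite{LT}, \cite{Te}. The corresponding classes are the {\em generic} polar curve $P_{S,0}$ and the {\em generic} discriminant $\Delta_{S,0}$.

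\begin{defi}[as in \cite{B2}]
The {\em contact} of two distinct branches is the number of point blow-ups needed to separate them. Two curves without common branch have contact $c$ if every branch of the first has contact $c$ with every branch of the second. An {\em $A_n$-curve} is a germ analytically isomorphic to the plane curve $Z^2=x^{n+1}$.
\end{defi}

\section{Minimal singularities and their dual graphs}
\label{s-minimal}

From now on $(S,0)$ is minimal. Let $(X,E)\to(S,0)$ be its minimal resolution, with $X$ regarded as a germ along $E$. We identify functions on $S$ with their pull-backs to $X$. By rationality, $E=\sum_{v\in\Gamma}L_v$ is a normal crossings divisor, each $L_v$ is a $\p^1$, and the dual graph $\Gamma$ is a tree \cite{Ar}. Let $w(v)=-L_v^2$ be the weight of $v$ and $\val(v)$ its valence. That the fundamental cycle is reduced means that
$$m(v):=-E\cdot L_v=w(v)-\val(v)\geq 0\qquad\text{for all }v\in\Gamma .$$
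We denote by $\Gamma_{TC}$ the set of vertices with $m(v)>0$. It is not empty, since $E^2<0$. A {\em curvette} of $L_v$ is a smooth curve germ transverse to $L_v$ at a smooth point of $E$.

\begin{thm}[Artin \cite{Ar}, see also {\cite[Thm.~12.1]{Li}}]
\label{artin}
A non-zero effective divisor $D$ on $X$ with $D\cdot L_v=0$ for all $v\in\Gamma$ is the divisor of an element of $\m$.
\end{thm}

Indeed $H^1(X,\Oc_X)=0$, so by the exponential sequence a line bundle on $X$ is determined by its class in $H^2(E,\Z)$, that is, by its degrees on the $L_v$. Moreover, holomorphic functions on $X$ come from $S$ by normality.

Each $g\in\m$ is a section of $\Oc_X(-E)$. Its restriction $\bar g$ to $E$ depends only on $g$ modulo $\m^2$. Call a linear form $x$ {\em admissible} if the zeros of $\bar x$ are simple and are smooth points of $E$. This means that
$$\divis(x)=E+H,$$
where $H$ is a disjoint union of curvettes, $m(v)$ of them on each $L_v$. Admissible forms exist: by thm.~\ref{artin} any such divisor is the divisor of some $g\in\m$, and $g$ is congruent to a linear form modulo $\m^2$. We fix an admissible $x$.

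\begin{defi}
Let $\widehat\Gamma\supset\Gamma$ be the dual tree of $E+H$, and write $L_u$ for the curve corresponding to any $u\in\widehat\Gamma$. The {\em height} $s_u$ of $u$, or of $L_u$, is the distance from $u$ to $\widehat\Gamma\setminus\Gamma$.

For $v\in\Gamma$, the {\em lower points} of $L_v$ are its intersection points with curves of height $s_v-1$. We denote their number by $k_v\geq1$. An edge of $\Gamma$ whose ends have the same height is a {\em central arc}, and the corresponding double point of $E$ is a {\em central point}.
\end{defi}

Thus the components of $H$ have height $0$, and on $\Gamma$ we recover the usual height $s_v=1+\mathrm{dist}(v,\Gamma_{TC})$. Heights of neighbours differ by at most one, and $k_v=m(v)$ for $v\in\Gamma_{TC}$. A vertex $v\in\Gamma$ has exactly $w(v)$ neighbours in $\widehat\Gamma$, so
\begin{equation}
\label{laplace}
\Big(\sum_{u\in\widehat\Gamma}n_uL_u\Big)\cdot L_v=\sum_{u\text{ adjacent to }v}(n_u-n_v).
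\end{equation}

\section{Expansions along the exceptional curves}
\label{s-exp}

For $j\geq1$ let $E_j$ be the union of the $L_v$ with $s_v\geq j$. It is compact, and $E_1=E$.

\begin{lem}
\label{expansion}
Let $g\in\m$. There are meromorphic functions $g_j$ near $E_j$ and locally constant functions $c_j$ near $E_{j+1}$, depending linearly on $g$, such that $g_j=c_j$ on $E_{j+1}$ and
\begin{equation}
\label{recursion}
g_1=g/x,\qquad g_{j+1}=(g_j-c_j)/x .
\end{equation}
The poles of $g_j$ are at most simple and lie on curves of height $j-1$. If $g\in\m^2$, then $g_j$ is constant on each irreducible component of $E_j$.
\end{lem}

\begin{proof}
The poles of $g/x$ are at most simple and lie on $H$. Suppose $g_j$ constructed. No curve of height $j-1$ meets $E_{j+1}$, so $g_j$ is holomorphic near $E_{j+1}$. It is therefore constant on each connected component of this compact curve, which defines $c_j$. Near $E_{j+1}$, the divisor of $x$ is reduced and consists of $E_{j+1}$ and of curves of height $j$. Hence $g_{j+1}$ has the required poles.

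By (\ref{recursion}) we have, near $E_j$,
\begin{equation}
\label{taylor}
g=c_1x+\dots+c_{j-1}x^{j-1}+x^jg_j .
\end{equation}
At a general point of $L_v\subset E_j$, take local coordinates $(x,t)$. Then $c_1,\dots,c_{j-1}$ and $g_j|_{L_v}$ are the Taylor coefficients of $x,\dots,x^j$ in $g$. The coefficient of $x^j$ in a product of two elements of $\m$ involves only their coefficients of index less than $j$, which are constants. This proves the last assertion.
\end{proof}

\begin{lem}
\label{test}
Let $v\in\Gamma$ have height $s$, let $a$ be a lower point of $L_v$, and let $K$ be the connected component of $E_s$ containing $L_v$. There is a linear form $z$ such that $z_s$ restricts to an isomorphism $L_v\to\p^1$ with its pole at $a$, and is constant on every other irreducible component of $K$.
\end{lem}

We call $z$ a {\em test form} for $v$, with pole $a$.

\begin{proof}
Choose a path $u_0,u_1,\dots,u_s=v$ in $\widehat\Gamma$ with $u_i$ of height $i$ and $a\in L_{u_{s-1}}$. For $u\in\widehat\Gamma$ put $n_u=i$, where $u_i$ is the vertex of the path nearest to $u$. Then $n$ increases by one along each edge of the path, and is constant along every other edge. By (\ref{laplace}), the divisor $\sum n_uL_u$ has degree $-1$ on $L_v$ and degree $0$ on the other components of $E$. Let $\gamma$ be a curvette of $L_v$ disjoint from $H$. By thm.~\ref{artin} there is $g\in\m$ with
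$$\divis(g)=\sum n_uL_u+\gamma .$$

Since $g$ vanishes to order $s$ along $L_v$, the constants in (\ref{taylor}) are zero and $g_s=g/x^s$ near $K$. As $\widehat\Gamma$ is a tree, every $L_u$ meeting $K$ has $n_u=s$, except $L_{u_{s-1}}$, which meets $K$ only at $a$. So near $K$ the divisor of $g_s$ is $\gamma-L_{u_{s-1}}$, and $g_s$ has the stated properties. By the last assertion of lemma~\ref{expansion}, they persist when $g$ is replaced by a linear form congruent to it modulo $\m^2$.
\end{proof}

\section{A proof of Spivakovsky's theorem}
\label{s-spiv}

For a linear form $y$ and $v\in\Gamma$, let $\varphi_v$ be the restriction of $y_{s_v}$ to $L_v$. This rational function has at most simple poles, at the lower points $a_1,\dots,a_{k_v}$. We regard $d\varphi_v$ as a section of the line bundle $\Omega^1_{L_v}(2\sum a_i)$, of degree $2k_v-2$. It is non-zero at $a_i$ exactly when $\varphi_v$ has a pole there.

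\begin{defi}
The pair $(x,y)$ is {\em good} if $x$ is admissible and, for every $v\in\Gamma$, the zeros of $d\varphi_v$ are simple and none is a double point of $E+H$.
\end{defi}

For admissible $x$ and general $y$ the pair is good. Indeed, as $y$ varies, the sections $d\varphi_v$ form a linear system. It has no base point, because a test form with pole $a_i$ gives a section vanishing only at the $a_j$ with $j\neq i$. So Bertini's theorem applies. A good pair defines a finite projection, since $y/x$ has a pole along every component of $H$, so that $y$ vanishes identically on none of them.

\begin{thm}[Spivakovsky]
\label{spiv}
Let $(x,y)$ be good. The strict transform $P'$ of the polar curve on $X$ is the disjoint union of:
\begin{itemize}
\item[(a)] $2k_v-2$ curvettes of each $L_v$, through the zeros of $d\varphi_v$;
\item[(b)] one smooth germ through each central point, transverse to both components of $E$ there.
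\end{itemize}
\end{thm}

\begin{proof}
Let $p\in E$ and let $L_v$ be a curve of greatest height $s$ through $p$. Put $h=y_s$. By (\ref{taylor}),
$$dx\wedge dy=x^s\,dx\wedge dh\qquad\text{near }p.$$

If $p$ is not a double point of $E+H$, take local coordinates $(x,t)$. Then
\begin{equation}
\label{smooth}
dx\wedge dy=x^s\,\partial_th\;dx\wedge dt .
\end{equation}
On $L_v$ the function $\partial_th$ is the derivative of $\varphi_v$, whose zeros are simple. This gives the curvettes in (a).

If $p=L_v\cap L_u$ with $u\in\widehat\Gamma$, take local coordinates with $x=\xi\eta$ and $L_v=\{\xi=0\}$. Then
\begin{equation}
\label{node}
dx\wedge dy=x^s\,(\eta\,\partial_\eta h-\xi\,\partial_\xi h)\;d\xi\wedge d\eta .
\end{equation}
If $s_u=s-1$, then $h$ is a unit divided by $\eta$, since $\varphi_v$ has a pole at $p$. The bracket is then also a unit divided by $\eta$, and $p\notin P'$.

If $s_u=s$, then $h=h(p)+\alpha\xi+\beta\eta+\cdots$ is holomorphic. Here $\alpha\beta\neq0$, since neither $d\varphi_u$ nor $d\varphi_v$ vanishes at $p$. The bracket is $\beta\eta-\alpha\xi+\cdots$, which gives (b).
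\end{proof}

\begin{rem}
\label{open}
The good pairs form a Zariski open set, so that we are describing the generic polar curve. To see this, note that by (\ref{smooth}) the form $dx\wedge dy$ is a section $\sigma(x,y)$ of $\Omega^2_X(-\sum s_vL_v)$, which by (\ref{node}) vanishes at the central points. This holds for $x$ admissible and $y$ arbitrary, hence for all pairs, as admissible forms are dense. For admissible $x$, the same two formulas show that the zeros of $\sigma(x,y)$ on $L_v$ are those of $d\varphi_v$, with one more zero at each central point. So $(x,y)$ is good if and only if, on each $L_v$, the product $\bar x\,\sigma(x,y)$ has only simple zeros, none of them a non-central double point of $E$. Since $\sigma$ is bilinear, this condition is Zariski open.
\end{rem}

\section{The branches of the polar curve and their contacts}
\label{s-branches}

We fix a good pair $(x,y)$. By thm.~\ref{spiv}, the branches of $P$ correspond to the points $p\in P'\cap E$. All the curves of $E+H$ through such a point have the same height $s(p)$. Hence $g_j$ is holomorphic at $p$ for all $g\in\m$ and $j\leq s(p)$.

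Two distinct points $p,q\in E$ are joined by a unique shortest chain of components of $E$. It enters and leaves each of its components at distinct points, $p$ being the first point of entry and $q$ the last point of exit. We denote by $\mu(p,q)$ the least height of a component of this chain.

\begin{prop}
\label{contact}
The branches of $P$ corresponding to distinct points $p,q$ of $P'\cap E$ have contact $\mu(p,q)$.
\end{prop}

\begin{proof}
Put $\mu=\mu(p,q)$, so that $\mu\leq s(p),s(q)$. Complete $x$ to a system of linear coordinates on $\C^N$, and let $z$ run through the other coordinates. The substitutions $z_1=z/x$ and $z_{j+1}=(z_j-z_j(p))/x$ of (\ref{recursion}) are the usual charts of point blow-ups. So for $j\leq\mu$, the strict transform of the first branch after $j$ blow-ups passes through the point with coordinates $x=0$ and $z_j(p)$, and similarly for the second branch. We must therefore show that $\mu$ is the first index $j$ such that $z_j(p)\neq z_j(q)$ for some linear form $z$.

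If $j<\mu$, then $p$ and $q$ lie in the same connected component of $E_{j+1}$, on which every $z_j$ is constant.

Now let $L_v$ be a component of the chain of height $\mu$, entered at $p'$ and left at $q'$, and let $z$ be a test form for $v$. The chain lies in $E_\mu$, so $z_\mu$ is constant on its other components and injective on $L_v$. Thus $z_\mu(p)=z_\mu(p')\neq z_\mu(q')=z_\mu(q)$.
\end{proof}

\begin{prop}
\label{type}
{\rm (a)} Two branches of $P$ given by curvettes of the same curve $L_v$, of height $s$, form an $A_{2s-1}$-curve.

{\rm (b)} The branch of $P$ given by a central point $p=L_v\cap L_u$, with $s_u=s_v=s$, is an $A_{2s}$-curve.
\end{prop}

\begin{proof}
Let $C$ be the curve in question. Its strict transform $C'$ is smooth, and $x$ has degree two on it. So
$$\Oc_{C'}=\C\{x\}\oplus\C\{x\}\tau ,$$
where in case (a) $\tau$ equals $1$ on one curvette and $-1$ on the other, and in case (b) $\tau$ is a parameter with $\tau^2=x$. By (\ref{taylor}),
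\begin{equation}
\label{ring}
\Oc_C\subset\C\{x\}+x^s\Oc_{C'}=\C\{x\}\oplus\C\{x\}\,x^s\tau .
\end{equation}
Let $z$ be a test form for $v$, and write $z_s|_{C'}=f_0(x)+f_1(x)\tau$. Then $f_1(0)\neq0$. In case (a) this is because $z_s$ is injective on $L_v$. In case (b) it is because $z_s-z_s(p)$ is a local equation of $L_u$, to which $C'$ is transverse.

Since $z|_C\equiv f_1(x)x^s\tau$ modulo $\C\{x\}$, the inclusion (\ref{ring}) is an equality. Finally, $Z=x^s\tau$ satisfies $Z^2=x^{2s}$ in case (a) and $Z^2=x^{2s+1}$ in case (b).
\end{proof}

\section{The part due to the tangent cone}
\label{s-cone}

Since $\bar x$ and $\bar y$ have no common zero, the natural map $S\setminus\{0\}\to\p^{N-1}$ extends to a morphism $\theta$ on $X$. The image $\theta(E)$ is the projectivised tangent cone. In the chart $x\neq0$, the coordinates of $\theta$ are the functions $z_1=z/x$, so $\theta$ contracts the curves of height at least two.

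Let $v\in\Gamma_{TC}$ and $m=m(v)$. Taking for $z$ the form $x$ and the test forms, we see that the functions $z_1|_{L_v}$ fill the complete linear system $H^0(L_v,\Oc(\sum a_i))$, of degree $m$. So $\theta$ embeds $L_v$ as a rational normal curve of degree $m$, and the cone over this curve is a component of the tangent cone. The polar curve of $(x,y)$ on this component is the union $P_{m(v)}$ of the $2m-2$ lines over the critical points of $\varphi_v=(y/x)|_{L_v}$.

\begin{defi}
For $v\in\Gamma_{TC}$, let $B_v\subset P$ be the union of the $2m(v)-2$ branches given by curvettes of $L_v$. We put $P_{TC}=\bigcup_{v\in\Gamma_{TC}}B_v$.
\end{defi}

\begin{prop}
\label{cone}
The branches of $B_v$ are smooth, their tangents are the lines of $P_{m(v)}$, and each has contact one with every other branch of $P$. Moreover, $B_v$ is analytically isomorphic to $P_{m(v)}$. Its $\delta$-invariant is $1$ for $m=2$ and $3m-6$ for $m\geq3$, which is the minimum for $2m-2$ lines in $\C^{m+1}$.
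\end{prop}

\begin{proof}
The branch through $p$ has $x$ as a parameter and $\theta(p)$ as its tangent direction. The contacts are given by prop.~\ref{contact}.

Let $r=2m-2>0$, and let $A=\C\{x\}^r$ be the ring of the normalisation of $B_v$. The maximal ideal $\mathfrak n$ of $B_v$ lies in $xA$. Its image in $xA/x^2A=\C^r$ is the space $W$ of values, at our $r$ points, of the complete linear system of degree $m$. So $\dim W=\min(r,m+1)$. Products of two elements of this system span the complete system of degree $2m$, which takes arbitrary values at $r$ points. By Nakayama's lemma $\mathfrak n^2=x^2A$, and therefore
$$\Oc_{B_v}=\C\oplus xW\oplus x^2A .$$
The same computation gives the same ring for $P_{m(v)}$. Its codimension in $A$ is $\delta=(r-1)+(r-\dim W)$, which is the stated value. For any $r$ lines through the origin of $\C^{m+1}$, the terms of degree $0$ and $1$ already contribute at least this much to $\delta$.
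\end{proof}

In the deformation of $S$ onto its tangent cone, each branch of $P$ specialises to its tangent line. Hence $B_v$ consists exactly of the branches which specialise to the lines of $P_{m(v)}$, and $P_{TC}$ is the curve so denoted in \cite{B2}. After one blow-up, these branches cross the exceptional divisor $\{x=0\}$ transversally at the points $\theta(p)$. A test form for $v$ shows that these points lie on no $\theta(L_u)$ with $u\neq v$.

\section{Limit trees}
\label{s-trees}

\begin{defi}[de Jong and van Straten \cite{JS}]
A {\em limit equivalence relation} on the vertices of $\Gamma$ is an equivalence relation such that:
\begin{itemize}
\item[(a)] distinct vertices of height one are inequivalent;
\item[(b)] each vertex $u$ with $s_u\geq2$ is equivalent to exactly one of its neighbours of height $s_u-1$, which we call its {\em parent}.
\end{itemize}
The quotient $T$ of $\Gamma$ by such a relation is a {\em limit tree}.
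\end{defi}

Starting from any vertex $u$ and passing to successive parents, one reaches the unique vertex $v$ of height one in its class. We denote this class by $\tilde v$. It is a subtree of $\Gamma$ rooted at $v$, and the heights along the path from $v$ to $u$ are $1,2,\dots,s_u$. We may thus identify the edges of $T$ with the edges of $\Gamma$ which do not join a vertex to its parent.

Let $[u,v]$ be the set of vertices on the path from $u$ to $v$ in $\Gamma$, ends included. The {\em length} of an edge $e=(\tilde v_1,\tilde v_2)$ of $T$, and the {\em overlap} of two adjacent edges $e=(\tilde v_1,\tilde v_2)$ and $e'=(\tilde v_2,\tilde v_3)$, are
$$l(e)=\#[v_1,v_2],\qquad \rho(e,e')=\#\big([v_1,v_2]\cap[v_3,v_2]\big).$$

The {\em reduced graph} $\Gamma^r$ is obtained from $\Gamma$ by lowering the weight of each $v\in\Gamma_{TC}$ to $\val(v)+1$. It has the same heights as $\Gamma$, hence the same limit trees, lengths and overlaps. Let $(S^r,0)$ be a minimal singularity with graph $\Gamma^r$. (If $\Gamma$ has a single vertex, $S^r$ is smooth and its polar curve is empty.)

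\section{The polar curve read on a limit tree}
\label{s-main}

\begin{thm}[Bondil]
\label{main}
Let $(S,0)$ be a minimal normal surface singularity with dual graph $\Gamma$, and let $T$ be any limit tree of $\Gamma^r$. The polar curve of a generic projection is a union without common branches
$$P=P_{TC}\cup R,\qquad R=\bigcup_{e\text{ edge of }T}C_e ,$$
with the following properties.
\begin{itemize}
\item[(i)] $P_{TC}$ is the contribution of the tangent cone described in section~\ref{s-cone}. Each of its branches has contact one with each branch of $R$.
\item[(ii)] $C_e$ is an $A_{l(e)}$-curve.
\item[(iii)] If $e$ and $e'$ are adjacent, the contact of $C_e$ and $C_{e'}$ is $\rho(e,e')$.
\item[(iv)] If $e=e_0,e_1,\dots,e_n=e'$ is the chain of edges of $T$ joining two non-adjacent edges, the contact of $C_e$ and $C_{e'}$ is $\min_i\rho(e_{i-1},e_i)$.
\end{itemize}
The generic polar curve of $(S^r,0)$ is a union of curves with the same types and contacts as the $C_e$. In this sense $P_{S,0}=P_{TC}\cup P_{S^r,0}$.
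\end{thm}

\begin{Example}
Let $\Gamma$ have a central vertex $v$ of weight $3$ and three arms, each made of two vertices of weight $2$. Then $s_v=3$ and $k_v=3$, so $\varphi_v$ has degree three. Its four critical points give four smooth branches with pairwise contact three, and there are no other branches. Correspondingly, any limit tree has two edges of length $5$ with overlap $3$.
\end{Example}

\begin{proof}[Proof of thm.~\ref{main}]
By remark~\ref{open} we may take a good pair $(x,y)$. Assertion (i) is in prop.~\ref{cone}.

\smallskip
\noindent{\bf A) The curves $C_e$.}
The edges of $T$ are the central arcs and, for each $v$ with $s_v\geq2$, the $k_v-1$ edges from $v$ to its lower neighbours other than its parent. For a central arc $e$, let $C_e$ be the branch given by thm.~\ref{spiv}~(b). For $s_v\geq2$, divide the $2(k_v-1)$ branches given by curvettes of $L_v$ into pairs, in any way, and assign one pair $C_e$ to each of these $k_v-1$ edges. Every branch outside $P_{TC}$ is then used exactly once.

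If the ends of $e$ in $\Gamma$ are $u$ and $v$, the path between the roots of their classes has $l(e)=s_u+s_v$ vertices. This equals $2s_v$ for a central arc, and $2s_v-1$ when $u$ is a lower neighbour of $v$. So (ii) is prop.~\ref{type}.

\smallskip
\noindent{\bf B) The contacts.}
Let $o_e$ be the double point of $E$ corresponding to $e$. The strict transform of a branch of $C_e$ meets $E$ either at $o_e$, or at a smooth point of $E$ on the higher of the two curves through $o_e$. Replacing the end point $o_e$ of a chain by such a point either leaves the chain unchanged, or adds the higher curve next to the lower one. The least height is not affected. By prop.~\ref{contact}, the contact of $C_e$ and $C_{e'}$ is therefore $\mu(o_e,o_{e'})$ for all $e\neq e'$.

Suppose that $e=(\tilde v_1,\tilde v_2)$ and $e'=(\tilde v_2,\tilde v_3)$ are adjacent, and let $u$ and $u'$ be their ends in the class $\tilde v_2$. The chain from $o_e$ to $o_{e'}$ is $[u,u']$. Its lowest vertex is the last common vertex of the paths from the root $v_2$ to $u$ and to $u'$. The height of that vertex is
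$$\#\big([v_2,u]\cap[v_2,u']\big)=\#\big([v_2,v_1]\cap[v_2,v_3]\big)=\rho(e,e').$$
This proves (iii). In (iv), the chain from $o_e$ to $o_{e'}$ is the concatenation of the chains from $o_{e_{i-1}}$ to $o_{e_i}$, so its least height is the minimum of theirs.

\smallskip
Finally, all of this applies to $S^r$ with the same data $(T,l,\rho)$. There $m(v)=1$ for every $v\in\Gamma_{TC}$, so $P_{TC}$ is empty. This gives the last assertion.
\end{proof}

\begin{rem}
The identification of $R$ with $P_{S^r,0}$ concerns types and contacts, as it does in the proof in \cite{B2}. It cannot be extended to the $\delta$-invariant. Let $\Gamma$ have a central vertex of weight $6$ and three leaves of weight $2$. Then $R$ consists of three cusps, with strict transform $R'$, and $\Oc_X(-E-R')$ is trivial by thm.~\ref{artin}. Its $H^1$ vanishes, so $\Oc_R=\C+x\Oc_{R'}$. This ring has $\delta=5$ and embedding dimension $6$. On the other hand $S^r$ has multiplicity $4$, hence embedding dimension $5$ \cite{Ar}. The ring of its polar curve is thus a proper subring of a ring of the same form, and has $\delta\geq6$.
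\end{rem}

\section{The generic discriminant}
\label{s-discri}

In \cite{B2} the passage to the discriminant uses Teissier's theorem that a generic projection is generic for its own polar curve \cite[V, 1.2.2]{Te}. In our situation it can be checked directly.

\begin{cor}
The generic discriminant $\Delta_{S,0}$ is a union of $\sum_{v\in\Gamma_{TC}}(2m(v)-2)$ smooth branches, each having contact one with all the other branches, and of curves indexed by the edges of $T$ which satisfy {\rm (ii)--(iv)} of thm.~\ref{main}.
\end{cor}

\begin{proof}
It is enough to prove this for a dense set of good pairs. The proofs of props.~\ref{contact} and~\ref{type} apply to the image of $P$ in the $(x,y)$-plane as soon as $y$ itself has the two properties of test forms used there:
\begin{itemize}
\item[(a)] at a central point $p$ of height $s$, the function $y_s-y_s(p)$ has order one on $P'$;
\item[(b)] $y_\mu(p)\neq y_\mu(q)$ for distinct $p,q\in P'\cap E$, where $\mu=\mu(p,q)$.
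\end{itemize}
Property (a) always holds. In the notation of the proof of thm.~\ref{spiv}, the vector $(\beta,\alpha)$ is tangent to $P'$, and $dh$ takes the value $2\alpha\beta\neq0$ on it.

For (b), take a test form $z$ with $z_\mu(p)\neq z_\mu(q)$, and replace $y$ by $y+\varepsilon z$. The two points move holomorphically, as $p(\varepsilon)$ and $q(\varepsilon)$, since they are central points or simple zeros. The derivative of $y_\mu(p(\varepsilon))$ at $\varepsilon=0$ vanishes. Indeed, either $p$ is central and does not move, or $s(p)>\mu$ and $y_\mu$ is constant on the component through $p$, or $p$ is a critical point of $y_\mu$ on that component. The same holds for $q$. So the function
$$(y+\varepsilon z)_\mu(p(\varepsilon))-(y+\varepsilon z)_\mu(q(\varepsilon))$$
has derivative $z_\mu(p)-z_\mu(q)\neq0$ at $0$, and is non-zero for small $\varepsilon\neq0$. Each inequality in (b) is stable under small perturbations. Hence finitely many arbitrarily small perturbations of $y$ give them all.
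\end{proof}

\end{document}
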